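# The double Hall conjecture up to one repetition, and factors from strong binding numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salia conjectured that a bipartite graph $(X,Y)$ with the double Hall property has a cycle covering $X$. We prove that this conjecture, and the stronger conjecture of Kostochka, Lavrov, Luo and Zirlin, hold if each vertex of $Y$ may be used twice. We also prove the $k$-factor conjecture of Chen, Lavrov, Ma, Vandenbussche and van der Holst for every $k$. For general graphs, we show that $k$-th binding number at least $1$ forces factors of all feasible degrees up to $(2-o(1))k$, and that $k$-th binding number at least $1+k^{-1/7}$ forces a Hamilton cycle when $k$ is large. The last two results are asymptotically sharp.

## 1. Introduction

Graphs are finite and simple unless stated otherwise. We write $\Lambda^k(S)$ for the set of vertices with at least $k$ neighbours in $S$, and $N(S)=\Lambda^1(S)$. For a function $b$ on vertices, $b(S)=\sum_{v\in S}b(v)$.

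### 1.1 The double Hall conjecture

A bipartite graph $G=(X,Y)$ is **$k$-Hall** if $|X|\ge k$ and $|\Lambda^k(S)|\ge |S|$ for every $S\subseteq X$ with $|S|\ge k$. The case $k=2$ is the *double Hall property*.

Salia [13] conjectured that every $2$-Hall graph has a cycle covering $X$. Kostochka, Lavrov, Luo and Zirlin [7] conjectured the same conclusion under the weaker *super-neighbourhood property*. This requires that $|X|\ge3$ and that, for every $S\subseteq X$ with $|S|\ge3$, we have $|\Lambda^2(S)|\ge|S|$ and $G[S\cup\Lambda^2(S)]$ is $2$-connected.

The best general result, due to Barát, Grzesik, Jung, Nagy and Pálvölgyi [1], is that in a $2$-Hall graph $X$ can be covered by disjoint cycles. A single cycle is known to exist in the following cases:

- $|X|\le7$ [2, 7];
- $|X|$ is large and all degrees in $Y$ are at most $\sqrt{|X|}/4$ [1];
- all degrees in $Y$ lie in $\{2,|X|-2,|X|-1,|X|\}$ [1, 2].

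A **tour** is a closed walk $x_1y_1x_2y_2\cdots x_ny_nx_1$ in which $x_1,\dots,x_n$ lists every vertex of $X$ exactly once. The **load** $\ell(y)$ is the number of indices $i$ with $y_i=y$. The two conjectures ask for a tour with all loads at most $1$. To our knowledge, no constant bound on the loads was known.

**Theorem 1.** *Let $G=(X,Y)$ be bipartite with $|X|\ge2$, and let $b:Y\to\{1,2,\dots\}$. If $b(\Lambda^2(S))\ge|S|-1$ for every $S\subseteq X$, then $G$ has a tour with $\ell(y)\le b(y)+1$ for every $y\in Y$.*

*In particular, if $G$ has the double Hall property or the super-neighbourhood property, then it has a tour with all loads at most $2$.*

Equivalently, under either conjecture's hypothesis, duplicating each vertex of $Y$ once produces a cycle covering $X$. We do not prove the conjectures themselves. A remark in Section 2 shows that reducing the number of vertices of load $2$ to $o(|X|)$ would already prove the exact path version conjectured in [9].

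### 1.2 Regular subgraphs covering $X$

Chen, Lavrov, Ma, Vandenbussche and van der Holst [3] proved that a $k$-Hall graph has $k$ disjoint matchings covering $X$. They conjectured that it has a $k$-regular subgraph covering $X$. This is Hall's theorem for $k=1$ and the theorem of [1] for $k=2$. We prove the conjecture in full.

**Theorem 2.** *For every $k\ge1$, every $k$-Hall graph $(X,Y)$ has a $k$-regular subgraph containing $X$.*

### 1.3 General graphs

For a graph with at least $k$ vertices, the **$k$-th binding number** [3] is
$$\beta^k(G)=\min\left\{\frac{|\Lambda^k(S)|}{|S|}: S\subseteq V(G),\ |S|\ge k,\ \Lambda^k(S)\ne V(G)\right\}.$$
It is $0$ for smaller graphs.

The main theorem of [3] says that if $k\ge2$, $\beta^k(G)\ge1$ and $k|V(G)|$ is even, then $G$ has a $k$-factor. Split graphs of even order with $\beta^k(G)\ge1$ also have a $(k+1)$-factor. A $2k$-factor need not exist, and [3] asks about the degrees from $k+1$ to $2k-1$. We know of no later progress on this question; see [5] for a recent account of the parameter. We answer it asymptotically.

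**Theorem 3.** *Let $k\ge2$ and let $G$ be an $n$-vertex graph with $\beta^k(G)\ge1$. Then $G$ has an $r$-factor for every positive integer $r\le 2k-6\sqrt{k\ln k}$ with $rn$ even.*

The full range $r\le2k-1$ fails for $k=2$: Section 4.3 gives a $26$-vertex graph with $\beta^2\ge1$ and no $3$-factor.

Finally we consider Hamilton cycles. Woodall's theorem [15] implies that $\beta^k(G)\ge3/2$ forces one. Theorems on robust expanders [8, 11] give constants close to $1$, but require $k$ to grow with $n$. We remove that requirement.

**Theorem 4.** *There is an absolute constant $k_0$ such that, for every $k\ge k_0$, every graph $G$ with $\beta^k(G)\ge1+k^{-1/7}$ is Hamiltonian.*

No constant below $1$ works for any $k$. The join of $K_{n/2-1}$ with an independent set of size $n/2+1$ is not Hamiltonian, and its $k$-th binding number tends to $1$ as $n\to\infty$ [3].

We use the following elementary facts from [3, Section 2]. If $k\ge2$ and $G$ has $n$ vertices and $\beta=\beta^k(G)\ge1$, then $G$ is $1$-tough, and
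$$n\ge2k,\qquad \beta^1(G)\ge\beta,\qquad \delta(G)\ge\max\{2k-1,\ (1-1/\beta)n\}. \tag{1}$$

## 2. Proof of Theorem 1

A tour defines a multigraph on $Y$ with edge set $X$, in which $x_i$ joins $y_{i-1}$ to $y_i$. Loops are allowed. Conversely, suppose that we assign two ends in $N(x)$ to every $x\in X$, and that the resulting multigraph has even degrees and is connected apart from isolated vertices. Then an Euler circuit gives a tour whose loads are half the degrees.

We use a local search in the spirit of Fürer and Raghavachari [6]. To preserve connectivity we keep fixed the classical first-entrance tree of an Euler circuit.

Any two vertices of $X$ have a common neighbour, so a tour exists. Choose one minimizing the *excess*
$$\sum_{y\in Y}\max\{0,\ \ell(y)-b(y)-1\}.$$
Suppose for a contradiction that some $z_0\in Y$ has $\ell(z_0)\ge b(z_0)+2$.

Traverse the tour from $z_0$ and orient the multigraph accordingly. For each visited $y\ne z_0$, *mark* the edge by which $y$ is first entered. The marked edges form a tree spanning the visited vertices. Let $D(y)\subseteq X$ be the set of unmarked edges with head $y$. These sets are disjoint, $|D(z_0)|=\ell(z_0)$, and $|D(y)|=\ell(y)-1$ for every other visited $y$.

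**Finding a vertex with spare capacity.** Suppose that distinct vertices $z_0,\dots,z_i$ have been chosen, with $\ell(z_j)\ge b(z_j)+1$ for $1\le j\le i$. Put $S_i=D(z_0)\cup\dots\cup D(z_i)$. Then
$$b(\Lambda^2(S_i))\ge|S_i|-1\ge b(\{z_0,\dots,z_i\})+1.$$
So we can choose $z_{i+1}\in\Lambda^2(S_i)\setminus\{z_0,\dots,z_i\}$. As $Y$ is finite, this process reaches a vertex $z_t$ with $\ell(z_t)\le b(z_t)$, where we stop.

**Claim.** *Let $0\le i<t$ and let $P\subseteq S_i$ have two elements. Then each $x\in S_i\setminus P$ can be assigned to a neighbour in $\{z_0,\dots,z_i\}$ so that $z_0$ receives $|D(z_0)|-2$ elements and $z_j$ receives $|D(z_j)|$ elements for $1\le j\le i$.*

*Proof.* This is clear for $i=0$. For $i\ge1$, let $a=|P\cap D(z_i)|$. The vertex $z_i$ has at least two neighbours in $S_{i-1}$, and $|P\cap S_{i-1}|=2-a$. Hence there is a set $Q\subseteq S_{i-1}\setminus P$ of $a$ neighbours of $z_i$. Assign $(D(z_i)\setminus P)\cup Q$ to $z_i$. Then apply induction to the two-element set $(P\cap S_{i-1})\cup Q$. ∎

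Apply the claim with $i=t-1$, taking $P$ to consist of two neighbours of $z_t$, and assign both elements of $P$ to $z_t$. Replace the head of each edge in $S_{t-1}$ by its assigned vertex, keeping its tail.

The degree of $z_0$ falls by $2$, the degree of $z_t$ rises by $2$, and all other degrees are unchanged. The marked tree is intact and contains the tail of every edge, so the multigraph is still connected apart from isolated vertices. We obtain a tour of smaller excess, a contradiction.

For the last assertion of the theorem take $b\equiv1$. We need only check that, under the super-neighbourhood property, any two vertices $u,v\in X$ have a common neighbour. Choose a third vertex $w\in X$ and put $S=\{u,v,w\}$. The graph $G[S\cup\Lambda^2(S)]-w$ is connected, which gives such a neighbour. ∎

**Corollary 5.** *Let $|X|\ge2$ and $q\ge2$. Suppose that $Y$ splits into classes of size at least $q$, where vertices in the same class have the same neighbourhood. If $|\Lambda^2(S)|\ge\frac q{q-1}(|S|-1)$ for all $S\subseteq X$, then $G$ has a cycle covering $X$.*

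*Proof.* Replace each class $C$ by a single vertex with $b=|C|-1\ge\frac{q-1}q|C|$, and apply Theorem 1. Use a different member of $C$ for each visit to that vertex. ∎

**Remark.** Lavrov and Vandenbussche [9] conjectured that in every bipartite graph $H=(X,Y)$, the set $X$ can be covered by at most $d=\max_{S\subseteq X}(|S|-|\Lambda^2(S)|)$ disjoint paths. Take $m$ disjoint copies of $H$ and add $md$ vertices joined to all copies of $X$. The result is $2$-Hall.

Suppose that it had a tour with loads at most $2$ and only $o(m)$ vertices of load $2$. Deleting those vertices and the added ones would leave at most $md+o(m)$ disjoint paths. For large $m$, some copy of $X$ would then be covered by at most $d$ of them.

## 3. Proof of Theorem 2

We prove a weighted statement suited to induction. Theorem 2 is the case $b\equiv k$ and $m=|X|$.

**Theorem 6.** *Let $G=(X,Y)$ be bipartite, let $k\ge1$ and $m\ge0$ be integers, and let $b:X\to\{1,\dots,m\}$ satisfy $b(X)=km$. Suppose that every $S\subseteq X$ with $|S|\ge k$ satisfies*
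$$|\Lambda^k(S)|\ \ge\ \max\Big\{\max_{x\in S}b(x),\ \big\lfloor b(S)/k\big\rfloor\Big\}. \tag{2}$$
*Then $G$ has a spanning subgraph in which every $x\in X$ has degree $b(x)$ and every $y\in Y$ has degree $0$ or $k$.*

*Proof.* We use induction on $m$, deleting any vertex of $X$ whose weight becomes zero. The case $m=0$ is trivial. Let $m\ge1$, so that $|X|\ge k$.

At most $k$ vertices have weight $m$. Choose a $k$-set containing all of them, and reduce each weight in it by $1$. By induction there is a subgraph realizing the reduced weights. It uses a set $U\subseteq Y$ of size $m-1$, and therefore
$$|N(x)\cap U|\ge b(x)-1\qquad\text{for all }x\in X. \tag{3}$$
By (2) with $S=X$, some $y\in Y\setminus U$ has degree at least $k$.

Consider the subgraphs $F$ of $G[X\cup U\cup\{y\}]$ with degree $k$ at every vertex of $U$ and degree at most $b(x)$ at every $x\in X$. Choose one maximizing $d_F(y)$. Counting edges gives $d_F(y)\le k$, and if equality holds we are done. So assume $d_F(y)<k$.

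**A part of $F$ that can be fixed.** In $G[X\cup U\cup\{y\}]$, direct the edges of $F$ away from $X$ and all other edges towards $X$. Let $T\subseteq X$ and $I\subseteq U$ be the sets of vertices reachable from $y$, and put $Z=X\setminus T$. We record four properties.

1. Every $x\in T$ has $d_F(x)=b(x)$, since otherwise switching along a directed path from $y$ to $x$ would increase $d_F(y)$. All $F$-edges at $x$ go to $I\cup\{y\}$.
2. Every edge of $G$ between $I$ and $Z$ lies in $F$.
3. Every vertex of $I$ has at most $k-1$ neighbours in $Z$. This follows from property 2, because the vertex is reached by an $F$-edge from $T$.
4. The set $I$ is nonempty. Indeed, $y$ has an edge $xy\notin F$. Then $x\in T$, and the $b(x)\ge1$ edges of $F$ at $x$ go to $I$.

Let $F_I$ consist of the edges of $F$ at $I$. Put
$$b'(x)=b(x)-d_{F_I}(x),\qquad X'=\{x:b'(x)>0\},\qquad m'=m-|I|,$$
and let $G'=G[X'\cup(Y\setminus I)]$. Then $1\le m'<m$ and $b'(X')=km'$. It suffices to verify the hypotheses for $(G',b',m')$, because we can then add $F_I$ to the subgraph given by induction.

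By property 1, every vertex of $X'\cap T$ is an $F$-neighbour of $y$. Together with property 2, this gives
$$|X'\cap T|\le k-1,\qquad b'=1\text{ on }X'\cap T,\qquad b'(z)=b(z)-|N(z)\cap I|\ \text{ for }z\in Z. \tag{4}$$
By (3), every $z\in Z$ has $b'(z)\le1+|U\setminus I|=m'$. Thus $b'\le m'$ everywhere.

Now let $S\subseteq X'$ with $|S|\ge k$, and let $M$ be the maximum of $b'$ on $S$.

**The first bound in (2).** By (4), the value $M$ is attained at some $z\in S\cap Z$. A $k$-subset of $S$ containing $z$ has at least $b(z)$ common neighbours in $G$. At most $|N(z)\cap I|$ of them lie in $I$. Hence $|\Lambda^k_{G'}(S)|\ge b'(z)=M$.

**The second bound in (2).** If $|S\cap Z|\le k-1$, then $b'(S)\le(k-1)M+(k-1)<k(M+1)$. So $\lfloor b'(S)/k\rfloor\le M$, and the first bound suffices.

Suppose instead that $|S\cap Z|\ge k$. Let $j$ be the number of edges between $I$ and $S\cap Z$. Obtain $S^*$ from $S$ by deleting $\min\{j,|S\cap T|\}$ vertices of $S\cap T$. Then $|S^*|\ge k$, and by (4),
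$$b(S^*)\ge b'(S^*)+j\ge b'(S).$$

No vertex of $I$ lies in $\Lambda^k_G(S^*)$. If $S^*\subseteq Z$, this is property 3. Otherwise exactly $j$ vertices were deleted, and a vertex of $I$ has at most $j+(|S\cap T|-j)\le k-1$ neighbours in $S^*$. Consequently
$$|\Lambda^k_{G'}(S)|\ge|\Lambda^k_G(S^*)|\ge\lfloor b(S^*)/k\rfloor\ge\lfloor b'(S)/k\rfloor .$$
This completes the induction. ∎

## 4. Proof of Theorem 3

Throughout this section, $t=\sqrt{k\ln k}$.

### 4.1 An edge count

The factor $2$ in Theorem 3 comes from using expansion from both sides of a bipartite graph. The quadratic potential in the next proof is borrowed from the "follow the regularized leader" method of online learning.

**Lemma 7.** *Let $k\ge3$ and $s\ge0$ be integers. Let $B=(X,Y)$ be a bipartite graph such that*
$$|X\setminus A|+|\Lambda^k(A)|\ge s\quad\text{for all }A\subseteq X, \tag{5}$$
$$|Y\setminus A|+|\Lambda^k(A)|\ge s\quad\text{for all }A\subseteq Y. \tag{6}$$
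*Then $e(B)\ge(2k-5t)s$.*

*Proof.* Let $H=\{x\in X:d(x)\ge k\}$ and $h=|H|$. Then $e(B)\ge kh$, and $h\ge s$ by (6) with $A=Y$. Put $a=h-s$ and $\eta=k^{-1/2}$. Let $m$ be the largest integer strictly less than $s-a-\eta h$. We first prove
$$\Big(1+\frac1{2t}\Big)e(B)\ge(k-t)(h+m). \tag{7}$$
This is immediate if $m\le0$, so assume $m\ge1$.

We grow sets $P\subseteq H$ and $R\subseteq Y$, both initially empty, in $a+m$ steps. Every step adds a vertex to $P$. Each of the last $m$ steps then also adds a vertex to $R$. Thus $|P|-|R|\le a$ at the start of every step.

Let $d_P(y)$ be the number of neighbours of $y$ in $P\cup(X\setminus H)$. Define
$$W_R=\{w\in[0,1]^Y:\ w=0\text{ on }R,\ \ w(Y)\le m-|R|\},$$
$$f_P(w)=\sum_{y\in Y}\Big(d_P(y)w_y-\frac t2w_y^2\Big),\qquad \Phi=\max_{w\in W_R}f_P(w).$$
We always have $\Phi\ge0$, and initially $\Phi\le\sum_{x\in X\setminus H}d(x)$.

*Adding a vertex to $P$.* Let $w$ attain $\Phi$. We claim that some $x\in H\setminus P$ satisfies
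$$d(x)-w(N(x))\ge k-t. \tag{8}$$
Suppose not. Form $A\subseteq Y$ by including each $y$ independently with probability $1-w_y$. For $x\in H\setminus P$, the variable $|N(x)\cap A|$ has mean $\mu<k-t$. By Chernoff's inequality, it is at least $k$ with probability at most $\exp(-(k-\mu)^2/(2k))\le\eta$. Taking expectations in (6) gives the contradiction
$$s\le(m-|R|)+|P|+\eta h\le m+a+\eta h<s .$$

Choose $x$ satisfying (8). Since $w$ maximizes $f_P$ on the convex set $W_R$, every $v\in W_R$ satisfies $f_P(v)\le\Phi-\frac t2\|v-w\|_2^2$. Hence
$$
\begin{aligned}
f_{P\cup\{x\}}(v)&\le\Phi+w(N(x))+\sum_{y\in N(x)}\Big((v_y-w_y)-\frac t2(v_y-w_y)^2\Big)\\
&\le\Phi+w(N(x))+\frac{d(x)}{2t}.
\end{aligned}
$$
So adding $x$ to $P$ increases $\Phi$ by at most $(1+\frac1{2t})d(x)-(k-t)$.

*Adding a vertex to $R$.* At this point $|P|=a+|R|+1$. By (5), at least $s-(h-|P|)=|R|+1$ vertices $y$ have $d_P(y)\ge k$. Choose one outside $R$. Given any vector in $W_{R\cup\{y\}}$, raising its $y$-coordinate to $1$ produces a vector in $W_R$ and increases $f_P$ by at least $k-t/2$. So adding $y$ to $R$ decreases $\Phi$ by at least $k-t$.

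Summing over all steps gives
$$\sum_{x\in X\setminus H}d(x)+\Big(1+\frac1{2t}\Big)\sum_{x\in P}d(x)\ge(k-t)(a+2m).$$
Each of the $h-a-m$ vertices of $H\setminus P$ has degree at least $k$, so (7) follows.

Since $h+m\ge2s-\eta h-1$ and $kh\le e(B)$, inequality (7) yields
$$\Big(1+\frac1{2t}+\eta\Big)e(B)\ge(k-t)(2s-1).$$
The disjoint union of $p$ copies of $B$ satisfies (5) and (6) with $ps$ in place of $s$. Letting $p\to\infty$ therefore removes the term $-1$. Finally $k/t\le t$ and $\sqrt k\le t$, so
$$e(B)\ge\big(2k-2t-k/t-2\sqrt k\big)s\ge(2k-5t)s.\qquad∎$$

### 4.2 Finding the factor

Let $G$ and $r$ be as in Theorem 3. The assumption $1\le r\le2k-6t$ implies $k\ge3$ and $r\le2k-6$. It also gives $k>3t$, so that $\sqrt k>3$ and $t>3$.

For disjoint $S,T\subseteq V(G)$, put $U=V(G)\setminus(S\cup T)$ and
$$\theta(S,T)=r|S|-r|T|+\sum_{v\in T}d_{G-S}(v)-q,$$
where $q$ counts the components $C$ of $G[U]$ with $r|C|+e(C,T)$ odd. Tutte's theorem [14] says that $G$ has an $r$-factor if and only if $\theta(S,T)\ge0$ for all such $S,T$.

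Suppose that $\theta(S,T)<0$, and choose such a pair with $|S|$ maximum. We have $q\le|S|+|T|$. This follows from $1$-toughness if $S\cup T\ne\emptyset$, and otherwise from connectivity and the evenness of $rn$.

Moving a vertex $w\in U$ to $S$ increases $\theta$ by at most $r+1-e(w,T)$. Moving $w\in T$ to $S$ increases it by at most $2r-2e(w,T)$, since $q$ falls by at most $e(w,U)$. So the maximality of $|S|$ gives
$$e(w,T)\le r\qquad\text{for all }w\notin S. \tag{9}$$

**Case 1: $|S|<k$.** Since $\delta(G)\ge2k-1$,
$$0>\theta(S,T)\ge(r-1)(|S|-|T|)+(2k-3-|S|)|T| .$$
This forces $|T|>|S|$. As $r-1\le2k-3$, the right side is then at least $|S|(2k-3-|T|)$. Hence $|T|\ge2k-2$.

Also $\sum_{v\in T}d_{G-S}(v)<(r+1)|T|$, so some $v\in T$ has at most $r$ neighbours outside $S$. Choose $k-1$ vertices of $T$ independently and uniformly. By (9), the expected number of neighbours of $v$ outside $S$ that are adjacent to all the chosen vertices is at most
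$$r\Big(\frac r{2k-2}\Big)^{k-1}\le2k\exp(1-3t)<1 .$$
Thus some nonempty set of at most $k$ vertices has all its common neighbours in $S$. Extending it to a $k$-set $K$ gives $|\Lambda^k(K)|\le|S|<k$, a contradiction.

**Case 2: $|S|\ge k$.** Now every $A\subseteq T\cup U$, including those with $|A|<k$, satisfies
$$|\Lambda^k_{G-S}(A)|\ge|A|-|S|. \tag{10}$$

Call a component of $G[U]$ *heavy* if one of its vertices has at least $k$ neighbours in $T$. Let $W$ be the union of the heavy components. Let $Q$ contain one vertex from each component of $G[U]$ that has no edge to $T$. Let $B$ be the bipartite graph whose sides are disjoint copies of $T$ and $T\cup W$, with adjacency as in $G$.

For $A$ in the first side, $\Lambda^k_{G-S}(A\cup Q)\subseteq\Lambda^k_B(A)$. For $A$ in the second side, $\Lambda^k_{G-S}(A\cup Q)\subseteq\Lambda^k_B(A)\cup W$. Applying (10) to $A\cup Q$ shows that $B$ satisfies (5) and (6) with
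$$s=\max\{0,\ |T|+|Q|-|S|\}.$$

There are at most $e(B)/k$ heavy components. Every other component either meets $Q$ or sends to $T$ an edge that is not counted in $B$. By Lemma 7,
$$\sum_{v\in T}d_{G-S}(v)-q\ \ge\ \Big(1-\frac1k\Big)e(B)-|Q|\ \ge\ (2k-5t-2)s-|Q|\ \ge\ rs-|Q|.$$
Therefore $\theta(S,T)\ge(r-1)|Q|\ge0$, a contradiction. This proves Theorem 3. ∎

### 4.3 The first open case is false

**Proposition 8.** *There is a $26$-vertex graph $G$ with $\beta^2(G)\ge1$ and no $3$-factor.*

*Proof.* Let $C$ be a $7$-clique containing distinct vertices $y_1,y_1',y_2,y_2'$. Form $H$ by adding a set $T=\{x_1,x_1',x_2,x_2'\}$ and the edges $x_iy_i$, $x_iy_i'$, $x_i'y_i$ for $i=1,2$. Every $A\subseteq V(H)$ satisfies $|\Lambda^2_H(A)|\ge|A|-2$, as the following cases show.

- If $A\cap C=\emptyset$, then $y_i\in\Lambda^2_H(A)$ whenever $x_i,x_i'\in A$.
- If $|A\cap C|=1$, then $\Lambda^2_H(A)\supseteq N(A\cap T)\setminus A$, and $|N(A\cap T)|\ge|A\cap T|$.
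- If $|A\cap C|=2$, then $|A|\le6$ and $|\Lambda^2_H(A)|\ge5$.
- If $|A\cap C|\ge3$, then $C\subseteq\Lambda^2_H(A)$. For each $i$, either $x_i\in\Lambda^2_H(A)$ or $A$ misses one of $y_i,y_i'$.

Moreover $H$ is spanned by four disjoint edges and a triangle, so $|N_H(A)|\ge|A|$.

Let $G$ be the join of a $4$-clique $K$ with two disjoint copies of $H$, and let $|A|\ge2$. If $A\cap K=\emptyset$, then $|\Lambda^2(A)|\ge4+(|A|-4)$. If $|A\cap K|=1$, then $|\Lambda^2(A)|\ge3+(|A|-1)$. If $|A\cap K|\ge2$, then either $\Lambda^2(A)=V(G)$, or $|A|=2$ and $|\Lambda^2(A)|=24$. So $\beta^2(G)\ge1$.

In a $3$-factor, $24$ edges would leave the two copies of $T$. At most $12$ go to $K$ and at most $12$ go to the copies of $C$, so both bounds are attained. Then exactly $6$ factor edges leave each copy of $C$. This is impossible, because $3\cdot7-6$ is odd. ∎

## 5. Proof of Theorem 4

We use the absorbing method with a standard odd-cycle gadget (compare [11, 12]), together with two known results.

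- **Lebensold [10].** A bipartite graph $(X,Y)$ has $k$ edge-disjoint matchings covering $X$ if and only if $\sum_{y\in Y}\min\{k,|N(y)\cap S|\}\ge k|S|$ for all $S\subseteq X$.
- **Christoph, Draganić, Girão, Hurley, Michel and Müyesser [4, Theorem 1.1].** Consider an $n$-vertex digraph with all in- and out-degrees equal to $k$, where $2$-cycles are allowed but parallel arcs are not. Its vertices can be partitioned into $O(n\log k/k)$ directed cycles.

Let $G$ have vertex set $V$ of size $n$. Put
$$\varepsilon=k^{-1/7},\qquad L=\lceil4\varepsilon^{-1}\ln(1/\varepsilon)\rceil,\qquad m=\lfloor\varepsilon^{9/2}n\rfloor .$$
Asymptotic notation refers to $k\to\infty$ and is uniform in $n\ge2k$. By (1), $\delta(G)\ge\varepsilon n/2$, and every $S\subseteq V$ has $N(S)=V$ or $|N(S)|\ge(1+\varepsilon)|S|$.

**Step 1: short connections.** Let $Q\subseteq V$ with $|Q|\le\varepsilon^2n/8$, and let $u\in V$. Put $S_1=N(u)\setminus Q$ and $S_{i+1}=N(S_i)\setminus Q$. Then $|S_1|\ge\varepsilon n/4$. Inductively, either $S_{i+1}=V\setminus Q$ or $|S_{i+1}|\ge(1+\varepsilon/2)|S_i|$. It follows that $S_{L-2}=S_{L-1}=V\setminus Q$.

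Every vertex has a neighbour outside $Q$. So $u$ is joined to every vertex by walks of lengths $L-1$ and $L$ whose interiors avoid $Q$. In particular:

(a) any two distinct vertices are joined by a path of length at most $L$ whose interior avoids $Q$;

(b) $G-Q$ contains an odd cycle of length at most $L$.

**Step 2: connectors.** Choose distinct vertices $a_1,b_1,\dots,a_m,b_m$ uniformly at random. Say that an index $i$ *serves* a pair $(u,v)$ if $a_i\in N(u)$ and $b_i\in N(v)$. Conditional on the earlier choices, this has probability at least $(\varepsilon/2-2m/n)^2\ge\varepsilon^2/5$.

By Chernoff's inequality, a given pair is served by fewer than $\varepsilon^2m/10$ indices with probability at most $\exp(-\varepsilon^2m/40)$. Since $\varepsilon^2m\sim k^{-13/14}n\ge n^{1/14}$, a union bound lets us fix a choice in which every pair is served by at least $\varepsilon^2m/10$ indices.

**Step 3: an absorbing path.** In this step, each new cycle and the interior of each new path avoid all the vertices $a_i,b_i$ and all vertices used so far. We use $O(mL^2)=o(\varepsilon^2n)$ vertices in total, so (a) and (b) always apply.

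For each $i$, join $a_i$ to $b_i$ by a path $R_i$. Next take an odd cycle, and join $a_i$ and $b_i$ to two different vertices of it. One of the two arcs between these vertices completes an $a_i$–$b_i$ path of odd length between $3$ and $3L$. Write this path as
$$a_i,\ p_0,\ p_1,\dots,p_\ell,\ z,\ q_\ell,\dots,q_1,\ b_i .$$
For $1\le j\le\ell$, join $p_j$ to $q_j$ by a path $P_j$. Now
$$p_0\,p_1P_1q_1\,q_2P_2p_2\,p_3\cdots z\qquad\text{and}\qquad p_0\,a_iR_ib_i\,q_1P_1p_1\,p_2P_2q_2\,q_3\cdots z$$
are both $p_0$–$z$ paths, and their vertex sets differ by exactly $V(R_i)$. When $\ell=0$ they are $p_0z$ and $p_0a_iR_ib_iz$.

Chain the $m$ gadgets together using (a). We obtain a set $W$ with $|W|\le\varepsilon^2n/8$ and vertices $u_0,u_1\in W$ with the following property. For every $J\subseteq\{1,\dots,m\}$ there is a $u_0$–$u_1$ path with vertex set
$$W\setminus\bigcup_{i\in J}V(R_i). \tag{11}$$

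**Step 4: covering the rest.** Let $G'=G-W$ and $D=\max\{k,\varepsilon n/8\}$. By (1), $\delta(G')\ge\frac34\delta(G)\ge D$. We claim that every $S\subseteq V(G')$ satisfies
$$\sum_{y\in V(G')}\min\{k,|N(y)\cap S|\}\ge k|S| .$$
If $|S|\le D$, each summand is at least $\frac kD|N(y)\cap S|$, and the claim follows from $\delta(G')\ge D$. If $|S|>D$, then $\Lambda^k_G(S)$ either equals $V$ or has size at least $(1+\varepsilon)|S|\ge|S|+|W|$. In both cases $|\Lambda^k_{G'}(S)|\ge|S|$, which proves the claim.

By Lebensold's theorem, the bipartite double cover of $G'$ has $k$ edge-disjoint perfect matchings. They define a digraph on $V(G')$ with all in- and out-degrees $k$, whose arcs are edges of $G'$. Apply [4] and delete one arc from each cycle. This partitions $V(G')$ into $O(n\log k/k)=o(\varepsilon^2m)$ paths.

**Step 5: closing the cycle.** Arrange these paths cyclically, leaving one position for a $u_0$–$u_1$ path. There are fewer than $\varepsilon^2m/10$ pairs $(u,v)$ of consecutive ends to be joined. By Step 2 we can choose a different serving index $i$ for each pair, and join it by $u\,a_iR_ib_i\,v$. Let $J$ be the set of indices used, and put the path (11) in the remaining position. The result is a Hamilton cycle. ∎
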